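\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{lmodern,microtype}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{claimb}{Claim}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}
\newenvironment{proofclaim}{\par\noindent{\bf Proof:}\ }{\hfill$\lrcorner$\medskip}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GF}{{\sf GF}[2]}
\newcommand{\Tr}{{\sf Tr}}
\newcommand{\tp}{^{\top}}

\title{On the order of pairable graphs and\\ vertex-minor universal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Pairable graphs and vertex-minor universal graphs}
\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
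A graph is \emph{$k$-pairable} if, for any $k$ disjoint pairs of its vertices, the matching formed by these pairs is a vertex-minor of it. The associated graph state allows any $k$ disjoint pairs of parties, each party holding a single qubit, to obtain EPR pairs by local operations and classical communication. The smallest known $k$-pairable states have a quadratic number of qubits, and it was open whether a quasi-linear number suffices. We prove that there are $k$-pairable graphs on $\Ocal(k\log^3k)$ vertices, which is optimal up to a factor $\Ocal(\log^2k)$. More generally, we construct graphs on $\Ocal(s\log^3s)$ vertices that contain, as a vertex-minor on any $s$ prescribed vertices, every graph with at most $s$ edges. We deduce that $\Ocal(rk\log^3k)$ vertices suffice to obtain every graph of rank-width at most $r$ on any $k$ prescribed vertices, while $\Omega(rk)$ vertices are necessary.

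\keywords{vertex-minor; graph state; pairability; neighborhood modulo~2; rank-width; Reed--Solomon code.}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Bravyi, Sharma, Szegedy, and de Wolf~\cite{BSSW24} asked how much entanglement $n$ parties must share in advance so that any $k$ disjoint pairs of them, chosen later, can create EPR pairs using only local operations and classical communication. A shared state with this property is called \emph{$k$-pairable}. They showed that $k$ can be as large as $n/\mathrm{polylog}(n)$ if every party holds ten qubits, and that $k=\Ocal(n\log\log n/\log n)$ whenever the number of qubits per party is constant. In the most economical setting, where every party holds {\sl one} qubit, their construction from Reed--Muller codes reaches only $k=\Theta(\log n)$.

\smallskip

Later progress on the one-qubit case has come from graph theory. Every graph $G$ defines a \emph{graph state} with one qubit per vertex. If $H$ is a vertex-minor of $G$, then the state of $H$ can be obtained from that of $G$ by single-qubit operations and classical communication~\cite{VDD04,DW18}, and the state of an edge is an EPR pair up to such an operation. It is therefore enough to find a \emph{$k$-pairable graph}, that is, one in which every matching with $k$ edges, placed on any $2k$ vertices, is a vertex-minor. Claudet et al.~\cite{CMP23} proved that such graphs exist on $\Ocal(k^3\log^3k)$ vertices. Cautr\`es et al.~\cite{CCMPST24} lowered this to $\Ocal(k^2)$ by showing that a suitable random bipartite graph is \emph{$2k$-vertex-minor universal}, meaning that {\sl every} graph on any $2k$ of its vertices is a vertex-minor. Ascoli et al.~\cite{AFFMP26} then proved that almost all graphs of sufficiently large quadratic order have this property.

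This route cannot go further, since $k$-vertex-minor universal graphs need $\Omega(k^2)$ vertices~\cite{CMP23,CCMPST24}. The lower bound for pairability, on the other hand, is only quasi-linear. Whether there are $k$-pairable states on a quasi-linear number of qubits, one per party, is a question left open in~\cite{BSSW24,CCMPST24}. As far as we know, no subquadratic bound has been obtained so far.

\medskip
\noindent\textbf{Our contribution.} We answer this question positively. For every $n$ we construct a bipartite $n$-vertex graph that contains as a vertex-minor every graph with $s=\Omega(n/\log^3n)$ vertices and edges, wherever its vertices are placed (Theorem~\ref{thm:main}). In particular, there are $k$-pairable graphs on $\Ocal(k\log^3k)$ vertices. Thus, up to logarithmic factors, one qubit per party is as good as any constant number of qubits. The construction is randomized and runs in polynomial time. The operations that produce a given target can be found in polynomial time as well.

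The same graphs also contain dense targets of small rank-width. We prove that $\Ocal(rk\log^3k)$ vertices suffice to obtain, on any $k$ vertices, every graph of rank-width at most $r$ (Theorem~\ref{thm:rw}). The case $r=1$ covers matchings and disjoint unions of stars, that is, EPR pairs and GHZ states. A counting argument shows that both results are optimal up to logarithmic factors (Theorem~\ref{thm:bounds}).

The proof of Theorem~\ref{thm:rw} uses the idea behind the single-exponential algorithms of Belmonte and Sau~\cite{BS21} for odd induced subgraphs, which build on work of Bui-Xuan et al.~\cite{BTV10}. Under parity constraints, a vertex set affects the other side of a cut only through its \emph{neighborhood modulo~2}, so it can be exchanged for a representative taken from a basis of the cut. In~\cite{BS21} this exchange keeps the tables of a dynamic program small. Our main construction involves a loosely similar exchange. A vertex-minor can be certified by neighborhoods modulo~2, and the set of vertices on which one operates matters only through a bilinear form that it defines. The difficulty is that the vertices needed for these operations may be among the prescribed ones. We arrange that every form we need has a representative avoiding any given small set of vertices.

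To achieve this we borrow two classical tools. Products of low-degree polynomials can be interpolated from any sufficiently large set of points, and permutations can be routed through Bene\v{s} networks~\cite{Ben64}. These tools have been combined before in secure multiparty computation~\cite{FY92,DIK10}, and polynomial codes play a similar role in fault-tolerant computation~\cite{Spi96}. Both the use of states defined by linear codes and the use of routing for pairability appear in~\cite{BSSW24}, in separate constructions.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation and recalls some standard facts. Section~\ref{sec:cert} explains how to certify vertex-minors. The main construction is in Section~\ref{sec:main}, and targets of small rank-width are treated in Section~\ref{sec:rw}. We compare our bounds with the lower bounds in Section~\ref{sec:bounds}, and list open problems in Section~\ref{sec:concl}.

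\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Graphs}. Graphs are finite and simple, and their adjacency matrices are taken over $\GF$. We write $[i]=\{1,\ldots,i\}$, and $M[X,Y]$ for the submatrix of $M$ with rows $X$ and columns $Y$. As in~\cite{BS21}, the \emph{neighborhood modulo~2} of a vertex set $S$ is $N_2(S)=\triangle_{v\in S}N(v)$. It consists of the vertices, inside or outside $S$, with an odd number of neighbors in $S$.

The \emph{local complementation} at a vertex $v$ turns $G$ into the graph $G*v$ in which the subgraph induced by $N(v)$ is complemented. Graphs related by a sequence of local complementations are \emph{locally equivalent}. \emph{Pivoting} an edge $vw$ produces $G\wedge vw=G*v*w*v$. If $A$ is the adjacency matrix of $G$, then distinct vertices $x,y\notin\{v,w\}$ have adjacency $A_{xy}+A_{xv}A_{wy}+A_{xw}A_{vy}$ in $G\wedge vw$; see~\cite{Oum05}. A graph $H$ with $V(H)\subseteq V(G)$ is a \emph{vertex-minor} of $G$ if it arises from $G$ by local complementations and vertex deletions. Vertices keep their names, so we never work up to isomorphism.

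The \emph{cut-rank} of $X\subseteq V(G)$ is the rank of $A[X,V(G)\setminus X]$. A graph has \emph{rank-width} at most $r$~\cite{OS06} if its vertices are the leaves of a rooted binary tree in which the set of leaves below each node has cut-rank at most $r$. Deleting vertices does not increase the rank-width.

\medskip
\noindent\textbf{Codes}. A \emph{binary code} on a set $V$ is a subspace $\Ccal\subseteq\GF^V$. A set $I\subseteq V$ is an \emph{information set} if restriction to $I$ is a bijection from $\Ccal$ to $\GF^I$. For $i\in I$, let $g^i$ be the codeword whose restriction to $I$ is the indicator of $i$. The \emph{fundamental graph} $G(\Ccal,I)$ is the bipartite graph with sides $I$ and $V\setminus I$ in which $i\in I$ is adjacent to $w\notin I$ if $g^i_w=1$. For every edge $iw$, the set $I\triangle\{i,w\}$ is an information set with fundamental graph $G(\Ccal,I)\wedge iw$, and any two information sets are linked by such exchanges~\cite{Oum05}. Hence all fundamental graphs of $\Ccal$ are locally equivalent.

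\medskip
\noindent\textbf{Finite fields and routing}. Let $\F$ be the field with $2^b$ elements and let $\Tr:\F\to\GF$ be the trace. Every $\GF$-linear functional on a vector space over $\F$ is the trace of an $\F$-linear one. By a theorem of Lempel~\cite{Lem75}, $\F$ has a basis $\theta_1,\ldots,\theta_b$ over $\GF$ such that $\Tr(\theta_i\theta_j)$ is $1$ if $i=j$ and $0$ otherwise. For such a basis and all $x,y\in\F$,
\begin{equation}\label{eq:selfdual}
\Tr(xy)=\sum_{i\in[b]}\Tr(\theta_ix)\,\Tr(\theta_iy).
\end{equation}
Put $(\delta_1,\ldots,\delta_{2b+1})=(\theta_1,\ldots,\theta_b,\theta_b,\ldots,\theta_1,0)$. We use the rearrangeability of the Bene\v{s} network~\cite{Ben64,Lei92} in the following form. For every permutation $\pi$ of $\F$ one can compute, in time polynomial in $|\F|$, permutations $\pi_0,\ldots,\pi_{2b+1}$ of $\F$ such that $\pi_0$ is the identity, $\pi_{2b+1}=\pi$, and $\pi_j(\alpha)-\pi_{j-1}(\alpha)\in\{0,\delta_j\}$ for all $j\in[2b+1]$ and $\alpha\in\F$. The last step does nothing, and is there only to make the number of steps odd.

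\medskip
\noindent\textbf{Definition of the properties}. Let $G$ be a graph. In each of the following definitions, $H$ ranges over graphs with $V(H)\subseteq V(G)$, and we assume that $G$ has enough vertices to accommodate them. The graph $G$ is \emph{$k$-pairable} if every $H$ consisting of $k$ disjoint edges is a vertex-minor of $G$. It is \emph{$s$-sparse universal} if this holds for every $H$ with at most $s$ vertices and at most $s$ edges. It is \emph{$(k,r)$-universal} if this holds for every $H$ with $k$ vertices and rank-width at most~$r$. We call the vertices of $H$ the \emph{terminals}.

\section{Certificates modulo 2}
\label{sec:cert}

We first give a sufficient condition for being a vertex-minor, and then specialize it to fundamental graphs. The condition restates the well-known link between vertex-minors and Gaussian elimination (cf.~\cite{Bou88,Oum05}), and we prove it for completeness.

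\begin{lemma}\label{lem:cert}
Let $K$ and $W$ be disjoint vertex sets of a graph $G$, let $L\subseteq W$, and let $H$ be a graph with vertex set $K$. Suppose that for every $a\in K$ there is a set $S_a$ with $a\in S_a\subseteq W\cup\{a\}$ such that
\[
N_2(S_a)\cap W=S_a\cap L\qquad\text{and}\qquad N_2(S_a)\cap(K\setminus\{a\})=N_H(a).
\]
Then $H$ is a vertex-minor of $G$.
\end{lemma}
\begin{proof}
We may assume that $V(G)=K\cup W$. Let $M$ be the adjacency matrix of $G$ with ones added on the diagonal at $L$, and let $z^a$ be the indicator vector of $S_a$. The hypothesis says that $Mz^a$ vanishes on $W$ and agrees with the indicator of $N_H(a)$ on $K\setminus\{a\}$. We use induction on $|W|$, allowing $M$ to have an arbitrary diagonal.

If $M[W,W]=0$, then $M[W,a]=(Mz^a)_W=0$ for every $a\in K$, and so $H=G[K]$. Otherwise, let $T=\{w\}$ if some $w\in W$ has $M_{ww}=1$, and let $T=\{w,w'\}$ for an edge $ww'$ of $G[W]$ if there is no such vertex. In both cases $M[T,T]$ is invertible. With $U=V(G)\setminus T$, set
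\[
M'=M[U,U]+M[U,T]\,M[T,T]^{-1}M[T,U].
\]
Off the diagonal, $M'$ is the adjacency matrix of $(G*w)-T$ or of $(G\wedge ww')-T$, respectively. As $Mz^a$ vanishes on $T$, we have $z^a_T=M[T,T]^{-1}M[T,U]z^a_U$, and therefore $M'z^a_U=(Mz^a)_U$. The induction hypothesis applies to $M'$.
\end{proof}

\begin{lemma}\label{lem:code}
Let $G$ be a fundamental graph of a binary code $\Ccal$ on $V$, and let $H$ be a graph with vertex set $K\subseteq V$. Suppose that there are a set $Y\subseteq V\setminus K$ and codewords $c^a\in\Ccal$, for $a\in K$, such that
\begin{itemize}
\item[(i)] $\sum_{w\in Y}c^a_wc_w=c_a$ for all $a\in K$ and $c\in\Ccal$, and
\item[(ii)] for distinct $a,a'\in K$, we have $c^a_{a'}=1$ if and only if $aa'\in E(H)$.
\end{itemize}
Then $H$ is a vertex-minor of $G$.
\end{lemma}
\begin{proof}
By~(i), a codeword that vanishes on $V\setminus K$ also vanishes on $K$. Hence $V\setminus K$ contains an information set $I$. Since fundamental graphs are locally equivalent, we may assume that $G=G(\Ccal,I)$. We apply Lemma~\ref{lem:cert} with $W=I\cup Y$, $L=Y$, and $S_a=\{a\}\cup\{w\in W: c^a_w=1\}$.

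The number of neighbors in $S_a$ of a vertex $w\notin I$ has the parity of $\sum_{i\in I}c^a_ig^i_w=c^a_w$. This gives the required condition on $Y\setminus I$ and, by~(ii), on $K\setminus\{a\}$. For $i\in I$, the corresponding parity is
\[
g^i_a+\sum_{w\in Y\setminus I}c^a_wg^i_w=\sum_{w\in Y\cap I}c^a_wg^i_w,
\]
where we applied~(i) to $c=g^i$. The right-hand side equals $1$ exactly when $i\in S_a\cap Y$, as required.
\end{proof}

Note that $Y$ enters condition~(i) only through the bilinear form $(c,c')\mapsto\sum_{w\in Y}c_wc'_w$. Any set of non-terminals with the same form can take its place.

We also need a weighted version of the certificate. A \emph{weighted graph} over a field of characteristic two is a symmetric matrix with zero diagonal, whose nonzero entries are its edges. Let $\Theta$ and $\Theta'$ be weighted graphs on sets $P$ and $P'\supseteq P$. We say that $\Theta'$ \emph{reduces to} $\Theta$ if every vector $\xi$ indexed by $P$ extends to a vector $\xi'$ indexed by $P'$ such that $\Theta'\xi'$ equals $\Theta\xi$ on $P$ and vanishes on $P'\setminus P$. This relation is transitive. It is preserved if we add to both graphs the same new vertices, and the same edges among these vertices and $P$. Over $\GF$, applying Lemma~\ref{lem:cert} with $L=\emptyset$ to the extensions of the unit vectors shows that $\Theta$ is a vertex-minor of $\Theta'$.

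Let $y$ be a vertex of $\Theta$ and let $Z$ be a set of neighbors of $y$. To \emph{split $Z$ off $y$} is to add two vertices $\mu,y'$ and two edges $y\mu,\mu y'$ of weight one, and to replace each edge $yz$ with $z\in Z$ by an edge $y'z$ of the same weight. The new graph reduces to $\Theta$, as shown by the extension $\xi'_{y'}=\xi_y$ and $\xi'_\mu=\sum_{z\in Z}\Theta_{yz}\xi_z$. For $|Z|=1$, splitting replaces an edge with a path of three edges.

\section{Sparse universal graphs of quasi-linear order}
\label{sec:main}

In this section we prove our main result. We have not tried to optimize the constant.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there is a bipartite $s$-sparse universal graph on $n$ vertices, where
\[
s=\left\lfloor\frac{n}{10^5\lceil\log_2n\rceil^3}\right\rfloor.
\]
Moreover, a randomized polynomial-time construction yields such a graph with probability $1-o(1)$. Given its random choices and a target $H$, a sequence of operations producing $H$ can be found in polynomial time.
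\end{theorem}
\begin{proof}
We may assume that $s\geq1$. Let $b=\lceil\log_2n\rceil$ and $d=10s$, so that $b\geq5$, and let $\F$, the $\theta_i$, and the $\delta_j$ be as in Section~\ref{sec:prelim}. We first describe an auxiliary network $\Gamma$ in which sparse weighted graphs can be embedded. The vertices of $\Gamma$ will not be vertices of our graph. Instead, they will stand for values of polynomials, and the edges of $\Gamma$ will be simulated by interpolation.

\medskip
\noindent\emph{The network.} Let $\Lcal=\{0\}\cup([4]\times[2b])$ be a set of \emph{layers}. For $t\in[4]$, we let both $(t,0)$ and $(t,2b+1)$ denote layer $0$. A \emph{type} is a pair $(t,j)\in[4]\times[2b+1]$, so there are $8b+4\leq9b$ types. The graph $\Gamma$ has vertex set $\Lcal\times\F$. For each type $(t,j)$ and each $\alpha\in\F$, it has edges \emph{of type $(t,j)$} from $((t,j-1),\alpha)$ to $((t,j),\alpha)$ and to $((t,j),\alpha+\delta_j)$. Thus $\Gamma$ consists of four Bene\v{s} networks that start and end in layer $0$. We identify $\alpha\in\F$ with the vertex $(0,\alpha)$.

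\begin{claimb}\label{claim:route}
Let $\Theta$ be a weighted graph over $\F$ on a set $P\subseteq\F$, with at most $2s$ vertices and at most $2s$ edges. There is a weighted graph $\Theta'$ that reduces to $\Theta$, whose underlying graph is a subgraph of $\Gamma$ with at most $d$ vertices in each layer.
\end{claimb}
\begin{proofclaim}
As long as some vertex has degree at least four, split two of its neighbors off it. Its degree drops by one, the two new vertices have degree at most three, and no other degree changes. The degrees of $\Theta$ add up to at most $4s$, so after at most $4s$ steps we have a graph of maximum degree at most three with at most $10s=d$ vertices. Place the new vertices at distinct unused points of layer $0$.

By Vizing's theorem, the edges of this graph can be partitioned into four matchings. Orient the edges of the $t$-th matching arbitrarily, and extend the map that sends tails to heads to a permutation $\pi$ of $\F$. Let $\pi_0,\ldots,\pi_{2b+1}$ be as in Section~\ref{sec:prelim}. By $b$ splittings, replace each edge of this matching with a path of $2b+1$ edges. If the tail of the edge is $\alpha$, place the $j$-th internal vertex of the path at $((t,j),\pi_j(\alpha))$. These paths follow edges of $\Gamma$. They are internally disjoint, because each $\pi_j$ is injective and different matchings use different layers. Each layer other than $0$ receives at most $d/2$ vertices.
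\end{proofclaim}

\noindent\emph{The code.} Choose a set $\Omega\subseteq\F$ of $\lceil n/b\rceil$ points, called \emph{sites}. Let $V$ be a set of $n$ elements obtained from $\Omega\times[b]$ by removing fewer than $b$ elements, all at the same site. A site $\alpha$ is \emph{full} if $\{\alpha\}\times[b]\subseteq V$. Since $9b\cdot1000bd\leq0.9\,n/b\leq\lfloor n/b\rfloor$, we can choose pairwise disjoint sets $\Omega_\tau$ of $1000bd$ full sites, one for each type $\tau$. The sites of $\Omega_\tau$ receive type $\tau$, and all remaining sites receive type $(1,1)$. For each site $\alpha$, independently, choose a uniformly random vector $\rho_\alpha\in\F^5$ with nonzero first coordinate.

Let $\Ucal$ be the space of tuples $u=(p,(x_\lambda)_{\lambda\in\Lcal})$ of polynomials in $\F[z]$ of degree less than $d$. For a vertex $g=(\lambda,\alpha)$ of $\Gamma$, write $X_g(u)=x_\lambda(\alpha)$. For a type $\tau=(t,j)$, define the column vector
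\[
y^u_\tau(z)=\big(\,p(z),\ x_0(z),\ x_{(t,j-1)}(z),\ x_{(t,j)}(z),\ x_{(t,j)}(z+\delta_j)\,\big)\tp.
\]
Its five entries are polynomials of degree less than $d$. For a site $\alpha$ of type $\tau$ and an element $(\alpha,i)\in V$, set
\[
\ell_\alpha(u)=\rho_\alpha\tp y^u_\tau(\alpha)
\qquad\text{and}\qquad
c_{(\alpha,i)}(u)=\Tr(\theta_i\,\ell_\alpha(u)).
\]
Then $\Ccal=\{c(u):u\in\Ucal\}$ is a binary code on $V$. Our graph $G$ is any fundamental graph of $\Ccal$.

\medskip
\noindent\emph{Representatives that avoid a given set.} Let $\Scal$ be the space of tuples $(S_0,\ldots,S_{2d-2})$ of symmetric $5\times5$ matrices over $\F$. Its dimension over $\GF$ is less than $30bd$. For $\alpha\in\F$ and a symmetric matrix $S$, let $\sigma(\alpha,S)=(S,\alpha S,\ldots,\alpha^{2d-2}S)\in\Scal$.

\begin{claimb}\label{claim:span}
With probability at least $1-9b\,e^{-bd}$, the following holds. For every type $\tau$ and every $P\subseteq\F$ with $|P|\leq d$, the vectors $\sigma(\alpha,\rho_\alpha\rho_\alpha\tp)$ with $\alpha\in\Omega_\tau\setminus P$ span $\Scal$ over $\GF$.
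\end{claimb}
\begin{proofclaim}
Fix $\tau$. It suffices that every nonzero $\GF$-linear functional $\varphi$ on $\Scal$ takes the value $1$ on $\sigma(\alpha,\rho_\alpha\rho_\alpha\tp)$ for more than $d$ sites $\alpha\in\Omega_\tau$. Writing $\varphi$ as the trace of an $\F$-linear functional, we obtain polynomials $f_{ij}$ of degree at most $2d-2$, not all zero, such that for all $\alpha\in\F$ and $v\in\F^5$,
\[
\varphi(\sigma(\alpha,vv\tp))=\Tr\Big(\sum_{1\leq i\leq j\leq5}f_{ij}(\alpha)\,v_iv_j\Big).
\]
There are at least $1000bd-2d\geq900bd$ sites $\alpha\in\Omega_\tau$ at which some $f_{ij}(\alpha)$ is nonzero. Fix one of them. The right-hand side is a polynomial of degree at most two in the $5b$ binary coordinates of $v$, and it is not identically zero. Indeed, if some $f_{ii}(\alpha)$ is nonzero, take $v$ supported on $i$ and use that squaring is a bijection of $\F$. Otherwise some $f_{ij}(\alpha)$ with $i<j$ is nonzero, and we take $v$ supported on $\{i,j\}$ with $v_j=1$.

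A nonzero Boolean function of degree at most two equals $1$ on at least a quarter of its inputs. Hence $\varphi(\sigma(\alpha,\rho_\alpha\rho_\alpha\tp))=1$ with probability at least $1/4-2^{-b}\geq1/5$. These events are independent for different sites, and the expected number of them that occur is at least $180bd$. By Chernoff's bound, at most $90bd$ of them occur with probability at most $e^{-22.5bd}$. As there are fewer than $2^{30bd}<e^{21bd}$ functionals and at most $9b$ types, the claim follows from the union bound.
\end{proofclaim}

The probability in Claim~\ref{claim:span} is positive and tends to one. From now on we fix vectors $\rho_\alpha$ satisfying its conclusion. Call a bilinear form on $\Ucal$ \emph{local} if it can be written as
\[
\Phi_{\tau,\alpha,S}(u,u')=y^u_\tau(\alpha)\tp S\,y^{u'}_\tau(\alpha)
\]
for a type $\tau$, a symmetric $5\times5$ matrix $S$, and a point $\alpha\in\F$. The point $\alpha$ is arbitrary and need not be a site.

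\begin{claimb}\label{claim:rep}
Let $\Phi$ be a sum of local forms, and let $P\subseteq\F$ with $|P|\leq d$. There is a set $Q$ of full sites, disjoint from $P$, such that for all $u,u'\in\Ucal$,
\[
\Tr(\Phi(u,u'))=\sum_{w\in Q\times[b]}c_w(u)\,c_w(u').
\]
\end{claimb}
\begin{proofclaim}
Write $y^u_\tau(z)=\sum_hy_hz^h$ and $y^{u'}_\tau(z)=\sum_hy'_hz^h$. Then $\Phi_{\tau,\alpha,S}(u,u')=\sum_{h,h'}y_h\tp(\alpha^{h+h'}S)\,y'_{h'}$. So, for fixed $\tau$, the form $\Phi_{\tau,\alpha,S}$ is the image of $\sigma(\alpha,S)$ under an additive map defined on $\Scal$. By Claim~\ref{claim:span}, the sum of the terms of $\Phi$ of type $\tau$ equals $\sum_{\alpha\in Q_\tau}\Phi_{\tau,\alpha,\rho_\alpha\rho_\alpha\tp}$ for some $Q_\tau\subseteq\Omega_\tau\setminus P$. Let $Q$ be the union of the pairwise disjoint sets $Q_\tau$. Then $\Phi(u,u')=\sum_{\alpha\in Q}\ell_\alpha(u)\ell_\alpha(u')$. Taking traces and applying Equation~(\ref{eq:selfdual}) gives the claim.
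\end{proofclaim}

\noindent\emph{Producing a target.} Let $H$ be a graph with vertex set $K\subseteq V$, with at most $s$ vertices and at most $s$ edges. Write each terminal as $a=(\alpha_a,i_a)$, and let $P_K=\{\alpha_a:a\in K\}$. Several terminals may share a site. To treat them separately, we give every edge $e\in E(H)$ its own full site $\alpha_e\notin P_K$, and let $h_e=(\alpha_e,1)\in V$. Put $P=P_K\cup\{\alpha_e:e\in E(H)\}$, so that $|P|\leq2s$.

We define a bipartite weighted graph $\Theta$ on $P$. For $e\in E(H)$ and $\alpha\in P_K$, let
\[
\Theta_{\alpha_e\alpha}=\Theta_{\alpha\alpha_e}=\theta_1^{-1}\sum_{a\in e\,:\ \alpha_a=\alpha}\theta_{i_a},
\]
and let all other entries be zero. By the choice of the basis, for every terminal $a$ and every edge $e$ we have
\begin{equation}\label{eq:incidence}
\Tr(\theta_1\theta_{i_a}\Theta_{\alpha_e\alpha_a})=1\quad\Longleftrightarrow\quad a\in e.
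\end{equation}
The graph $\Theta$ has at most $2s$ edges. Let $\Theta'$ be given by Claim~\ref{claim:route}, let $\Lambda\supseteq P$ be its vertex set, and define
\[
\Phi(u,u')=\sum_{\alpha\in P}\big(\ell_\alpha(u)X_\alpha(u')+X_\alpha(u)\ell_\alpha(u')\big)
+\sum_{g,g'\in\Lambda}\Theta'_{gg'}X_g(u)X_{g'}(u').
\]
This is a sum of local forms. Indeed, if $\alpha\in P$ has type $\tau$, then $\ell_\alpha(u)$ is a linear combination of the entries of $y^u_\tau(\alpha)$ and $X_\alpha(u)$ is its second entry. Similarly, an edge $gg'$ of $\Gamma$ of type $\tau$ contributes $\Theta'_{gg'}(X_g(u)X_{g'}(u')+X_{g'}(u)X_g(u'))$, where, up to swapping $g$ and $g'$, the values $X_g(u)$ and $X_{g'}(u)$ are the third entry and the fourth or fifth entry of $y^u_\tau$ at a common point.

Apply Claim~\ref{claim:rep} to $\Phi$ and $P$, and let $Y=(Q\times[b])\cup\{h_e:e\in E(H)\}$. This union is disjoint and contains no terminal, and
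\begin{equation}\label{eq:form}
\sum_{w\in Y}c_w(u)c_w(u')=\Tr(\Phi(u,u'))+\sum_{e\in E(H)}c_{h_e}(u)\,c_{h_e}(u').
\end{equation}
It remains to find the codewords required by Lemma~\ref{lem:code}.

\begin{claimb}\label{claim:solve}
For every $\xi\in\F^P$ there is $u\in\Ucal$ such that $\ell_\alpha(u)=(\Theta\xi)_\alpha$ for all $\alpha\in P$, and $\Phi(u,u')=\sum_{\alpha\in P}\xi_\alpha\ell_\alpha(u')$ for all $u'\in\Ucal$.
\end{claimb}
\begin{proofclaim}
Extend $\xi$ to $\xi'\in\F^\Lambda$ so that $\Theta'\xi'$ equals $\Theta\xi$ on $P$ and vanishes elsewhere. Each layer contains at most $d$ vertices of $\Lambda$, so by interpolation we can choose the polynomials $x_\lambda$ with $X_g(u)=\xi'_g$ for all $g\in\Lambda$. Once they are fixed, $\ell_\alpha(u)$ is a nonzero multiple of $p(\alpha)$ plus a constant, because the first coordinate of $\rho_\alpha$ is nonzero. As $|P|\leq d$, we can choose $p$ with $\ell_\alpha(u)=(\Theta\xi)_\alpha$ for all $\alpha\in P$. Then
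\[
\Phi(u,u')=\sum_{\alpha\in P}(\Theta\xi)_\alpha X_\alpha(u')+\sum_{\alpha\in P}\xi_\alpha\ell_\alpha(u')+\sum_{g\in\Lambda}(\Theta'\xi')_gX_g(u'),
\]
and the first and last sums cancel.
\end{proofclaim}

Fix a terminal $a$. Define $\xi\in\F^P$ by $\xi_{\alpha_a}=\theta_{i_a}$, by $\xi_{\alpha_e}=\theta_1$ for every edge $e$ containing $a$, and by $\xi_\alpha=0$ elsewhere. Let $u$ be given by Claim~\ref{claim:solve}, and let $c^a=c(u)$. For every edge $e$ we have $c^a_{h_e}=\Tr(\theta_1\Theta_{\alpha_e\alpha_a}\theta_{i_a})$, which by~(\ref{eq:incidence}) equals $1$ exactly when $a\in e$. Hence, for every $u'\in\Ucal$, Equation~(\ref{eq:form}) and Claim~\ref{claim:solve} give
\[
\sum_{w\in Y}c^a_wc_w(u')=\Big(c_a(u')+\sum_{e\ni a}c_{h_e}(u')\Big)+\sum_{e\ni a}c_{h_e}(u')=c_a(u').
\]
This is condition~(i) of Lemma~\ref{lem:code}. For a terminal $a'\neq a$, we have
\[
c^a_{a'}=\Tr\big(\theta_{i_{a'}}(\Theta\xi)_{\alpha_{a'}}\big)=\sum_{e\ni a}\Tr(\theta_{i_{a'}}\Theta_{\alpha_{a'}\alpha_e}\theta_1).
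\]
By~(\ref{eq:incidence}), this is the parity of the number of edges containing both $a$ and $a'$, which is condition~(ii). Therefore $H$ is a vertex-minor of $G$.

Finally, $|\F|<2n$, and the steps above consist of edge coloring, Bene\v{s} routing, interpolation, and Gaussian elimination. In particular, $Q$ is found by solving one linear system over $\GF$ for each type. The proofs of Lemmas~\ref{lem:cert} and~\ref{lem:code} then give the sequence of operations in polynomial time.
\end{proof}

A $2k$-sparse universal graph is $k$-pairable, so Theorem~\ref{thm:main} answers the question from the introduction.

\begin{corollary}\label{cor:pair}
For every $k\geq2$ there is a $k$-pairable graph on $\Ocal(k\log^3k)$ vertices. Consequently, $n$ parties holding one qubit each can share a $k$-pairable state with $k=\Omega(n/\log^3n)$.
\end{corollary}

\section{Targets of small rank-width}
\label{sec:rw}

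A graph of small rank-width may be dense, but the edges across a cut of small rank can be routed through a few vertices that carry the representatives of~\cite{BS21}. Kwon and Oum~\cite{KO14} used a similar expansion to show that graphs of small rank-width are pivot-minors of graphs of small tree-width. Kumabe et al.~\cite{KMY24} obtained the bound $\Ocal(rk)$ for the related problem of preparing a graph state with few two-qubit gates. We prove the version that we need.

\begin{theorem}\label{thm:rw}
For all $k\geq2$ and $r\in[k]$, every $13rk$-sparse universal graph is $(k,r)$-universal. In particular, there is a $(k,r)$-universal graph on $\Ocal(rk\log^3k)$ vertices.
\end{theorem}
\begin{proof}
Fix $r\geq1$. We show by induction on $k$ that for every $k$-vertex graph $H$ of rank-width at most $r$, some graph $H'$ with at most $2k$ additional vertices and at most $13rk$ edges reduces to $H$ over $\GF$. This suffices: we place the additional vertices at unused vertices of the host graph, obtain $H'$ as a vertex-minor, and then obtain $H$ from $H'$.

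If $k\leq4r$, then $H$ has at most $2rk$ edges and we take $H'=H$. Otherwise, take a lowest node of the decomposition tree with at least $2r$ leaves below it. These leaves form a set $X$ of cut-rank at most $r$ with $2r\leq|X|\leq4r$. Let $O=V(H)\setminus X$, let $A$ be the adjacency matrix of $H$, and let $B\subseteq X$ index a row basis of $A[X,O]$. Then $|B|\leq r$ and $A[X,O]=R\,A[B,O]$ for a matrix $R$ indexed by $X\times B$. For a set $S\subseteq X$ with indicator $\xi_X$, the vector $R\tp\xi_X$ indicates the representative of $S$, that is, the subset of $B$ with the same neighborhood modulo~2 in $O$.

Take two new copies $B_1$ and $B_2$ of $B$, and define a graph $H^*$ on $O\cup X\cup B_1\cup B_2$ with the following edges:
\begin{itemize}
\item[$\bullet$] a copy of $H[O\cup B]$ on $O\cup B_1$,
\item[$\bullet$] the natural perfect matching between $B_1$ and $B_2$,
\item[$\bullet$] the edges given by $R$ between $X$ and $B_2$, and
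\item[$\bullet$] the edges given by $A[X,X]+R\,A[B,B]R\tp$ inside $X$.
\end{itemize}
The last matrix is symmetric with zero diagonal, because $A[B,B]$ is and the characteristic is two. Given a vector $\xi$ indexed by $V(H)$, extend it by
\[
\xi_{B_1}=R\tp\xi_X\qquad\text{and}\qquad\xi_{B_2}=A[B,O]\xi_O+A[B,B]R\tp\xi_X.
\]
Multiply the extension by the adjacency matrix of $H^*$. The result vanishes on $B_2$ by the first equation, and on $B_1$ by the second. On $O$ it equals $A[O,O]\xi_O+A[O,B]R\tp\xi_X=(A\xi)_O$. On $X$ it equals $A[X,X]\xi_X+R\,A[B,O]\xi_O=(A\xi)_X$. Hence $H^*$ reduces to $H$.

The graph $H^*[O\cup B_1]$ has rank-width at most $r$ and at most $k-r$ vertices. Replace it in $H^*$ with the graph given by the induction hypothesis. The result $H'$ reduces to $H^*$, and hence to $H$. It has at most $2r+2(k-r)=2k$ additional vertices, and at most $13r(k-r)+r+4r^2+8r^2\leq13rk$ edges. The second statement now follows from Theorem~\ref{thm:main}.
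\end{proof}

\section{Nearly tight bounds}
\label{sec:bounds}

We now show that only logarithmic factors can be saved. The lower bounds use the counting argument known for vertex-minor universality~\cite{CMP23,CCMPST24}.

\begin{theorem}\label{thm:bounds}
The minimum order of a $k$-pairable graph is $\Omega(k\log k)$ and $\Ocal(k\log^3k)$. For $1\leq r\leq k/2$, the minimum order of a $(k,r)$-universal graph is at least $rk/6$ and at most $\Ocal(rk\log^3k)$.
\end{theorem}
\begin{proof}
The upper bounds are Corollary~\ref{cor:pair} and Theorem~\ref{thm:rw}. For the lower bounds we use two known facts. First, for every vertex $v$ of a graph $G$ there are three graphs on $V(G)\setminus\{v\}$ such that every vertex-minor of $G$ avoiding $v$ is a vertex-minor of one of them~\cite{Bou88,GO09}. Second, a graph on a set $K$ is locally equivalent to at most $6^{|K|}$ graphs, as each of them is determined by the choice of an invertible binary $2\times2$ matrix for every vertex~\cite{Bou88,VDD04}. Thus an $n$-vertex graph has at most $3^{n-|K|}6^{|K|}\leq6^n$ vertex-minors with a given vertex set $K$.

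There are at least $k!$ perfect matchings on $2k$ given vertices, so a $k$-pairable graph satisfies $6^n\geq k!$. Next, fix a set of $k$ vertices and $r$ of its elements. The $2^{r(k-r)}$ bipartite graphs having these $r$ vertices as one side all have rank-width at most $r$, since the nonzero entries of any cut matrix are covered by at most $r$ rows and columns. So a $(k,r)$-universal graph satisfies $6^n\geq2^{rk/2}$.
\end{proof}

The same count shows that no $n$-vertex graph is $t$-vertex-minor universal unless $t=\Ocal(\sqrt n)$. Our graphs are $k$-pairable for $k=\Omega(n/\log^3n)$, so pairability is a much weaker requirement than vertex-minor universality.

\section{Further research}
\label{sec:concl}

We determined the minimum order of $k$-pairable and $(k,r)$-universal graphs up to logarithmic factors, and the exact growth rates remain open. Are there $k$-pairable graphs on $\Ocal(k\log k)$ vertices? One logarithmic factor in Theorem~\ref{thm:main} comes from the depth of the network, and the other two come from the size of the field. It is natural to try algebraic geometry codes over a fixed field in place of Reed--Solomon codes. One would then need a substitute for the translations $\alpha\mapsto\alpha+\delta_j$, along which our paths are routed.

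When $r$ is linear in $k$, the bound $\Ocal(k^2)$ of~\cite{CCMPST24} is better than ours by a factor $\log^3k$. Does the minimum order of a $(k,r)$-universal graph equal $\Theta(rk+k\log k)$ throughout the range?

Randomness enters our construction only in Claim~\ref{claim:span}, which asks for a binary code of a particular shape with large minimum distance. An explicit choice of the vectors $\rho_\alpha$ would give explicit pairable graphs of quasi-linear order.

Finally, for arbitrary states and protocols the lower bound of~\cite{BSSW24} is $\Omega(k\log k/\log\log k)$, slightly below our lower bound for graphs. We do not know whether states other than graph states can do asymptotically better.

\end{document}
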